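\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\E{{\mathbb{E}}}
\def\PP{{\mathbb{P}}}
\def\T{{\mathbb{T}}}
\def\cH{{\mathcal{H}}}
\def\cN{{\mathcal{N}}}
\def\bn{{\mathbf{n}}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The white noise law for Sigma-Delta quantization]{The white noise law for Sigma-Delta quantization\\ of almost every bandlimited signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the error decay of classical $r$th order Sigma-Delta $(\Sigma\Delta)$ quantization for almost every bandlimited signal.
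We prove that the error at integer oversampling ratio $\lambda$ is $O(\lambda^{-r-1/2+\epsilon})$, locally uniformly in time, and that this exponent is exact. For the one-bit first order scheme this is the conjectured rate $\lambda^{-3/2}$.
We also find the limit law of the rescaled error: it is filtered Gaussian white noise when $r\geq 2$, and an explicit series over the rational values of the signal when $r=1$.
\end{abstract}

\maketitle

\section{Introduction}

Sigma-Delta quantization turns the samples of an oversampled signal into a stream of coarse values, from which the signal is recovered by low-pass filtering.
It goes back to \cite{IYM} and is now a standard architecture for analog-to-digital conversion \cite{NST}.
This paper determines how large the error of the classical schemes is for a typical bandlimited signal.

The question comes from a gap between theory and design practice.
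An $r$th order scheme replaces the samples $y_n=f(n/\lambda)$ by values $q_n$ so that $y-q=\Delta^r u$ for a bounded state sequence $u$.
If $\widetilde f_\lambda$ is reconstructed from $q$ with a kernel $\varphi$, then
$$f(t)-\widetilde f_\lambda(t)\approx \lambda^{-r-1}\sum_n u_n\,\varphi^{(r)}(t-n/\lambda).$$
This sum has about $\lambda$ significant terms, and there are two customary ways to estimate it.
\begin{itemize}
\item Bounding each $u_n$ gives the error $O(\lambda^{-r})$. This is the route taken by Daubechies and DeVore \cite{DD}. It also underlies the exponentially accurate schemes of \cite{G-exp}, the analysis of Sobolev duals \cite{BLPY}, and the work of Gao, Krahmer and Powell on fusion frames \cite{GKP}.
\item Treating the $u_n$ as independent uniform random variables gives the error $\lambda^{-r-1/2}$. This is the {\em white noise hypothesis}, which originates in \cite{Ben}. It is the source of the design rule that each doubling of $\lambda$ gains $6r+3$ decibels.
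\end{itemize}
The state is a deterministic function of the signal, so the second estimate needs justification.

Exact spectral computations are available for constant inputs, for sinusoids, and for inputs with fresh random dither at every sample, see \cite{CB,CG,CWG,Gray,GLV,GT,HKB}.
These results concern long time averages or averages over the input.
Much less is known about the error for one general bandlimited signal as $\lambda\to\infty$.
For $r=1$, G\"unt\"urk \cite{G} used exponential sums to improve $\lambda^{-1}$ to $\lambda^{-4/3+\epsilon}$ at points where $f'(t)\neq0$, with kernels depending on $\lambda$; see \cite{BPY} for a related estimate for finite frames.
The rate $\lambda^{-3/2}$ has remained conjectural, cf.\ \cite{DD,G}.
One reason is that for $r=1$ the sum $\sum u_n$ is essentially the error term in counting lattice points under a dilated curve. The exponent $4/3$ corresponds to the classical exponent $2/3$ in the Gauss circle problem, and $3/2$ corresponds to Hardy's conjecture, which is open, see \cite{CGZZ}.

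We start from an arbitrary bandlimited signal and add an arbitrarily small bandlimited Gaussian perturbation. The perturbation is drawn once and does not depend on $\lambda$. We prove the following:
\begin{itemize}
\item Almost surely, the error is $O(\lambda^{-r-1/2+\epsilon})$ on every bounded time interval, simultaneously for all integers $\lambda$, and it is not $o(\lambda^{-r-1/2})$, see Theorem \ref{rate-thm}. In particular, one-bit first order quantization has the exponent $3/2$ for almost every signal, with a fixed kernel and with no restriction on $f'(t)$.
\item For $r\geq2$ the white noise hypothesis is asymptotically correct: the rescaled state sequence converges in law to Gaussian white noise that is independent of the signal. For $r=1$ it predicts the right exponent but the wrong law, and we identify the right one, see Theorem \ref{law-thm}.
\end{itemize}

These results have limits. They hold for almost every signal, and say nothing about a prescribed one. The upper bound is not proved for all real $\lambda$ at once. For $r\geq2$ we treat the classical scheme whose quantizer is never overloaded, and not the low-bit high order schemes of \cite{DD,G-exp,GKP}.

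Averaging over a parameter to obtain square-root cancellation in mean square goes back to Kendall \cite{Ken}. An almost sure bound needs a failure probability that is summable in $\lambda$, which second moments do not give. We obtain it from the broad-narrow decomposition of Bourgain and Guth \cite{BG}, using a multilinear orthogonality estimate whose degree varies with the scale.
The variance formulas in Theorem \ref{law-thm} are those suggested by \cite{CB,CG,Gray}, and the limit law for $r=1$ is of the kind found for lattice points in \cite{Ble,HB}.

\section{Bandlimited signals and exponential sums}

This section fixes the signal model and recalls three classical inequalities.

\subsection{Notation}
We write $e(x)=e^{2\pi i x}$, and $\|x\|_\T$ for the distance from $x$ to $\Z$. The sawtooth function is
$$\psi(x)=x-\lfloor x+\tfrac12\rfloor=\sum_{k\neq0}c_ke(kx),\qquad c_k=\frac{(-1)^{k+1}}{2\pi i k}.$$
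Differences are denoted by $(\Delta u)_n=u_n-u_{n-1}$ and $\nabla G(t)=G(t)-G(t-1/\lambda)$, and $\sd$ denotes standard deviation.
Constants $c,C>0$ may change from line to line but never depend on $\lambda$, which is assumed large.

\subsection{Signals}
Let $\mathcal B$ be the Banach space of bounded real continuous functions with spectrum in $[-\pi,\pi]$, and let $\sinc t=\sin(\pi t)/(\pi t)$.

\begin{definition}[Random signal]\label{sig-def}
Let $f_0\in\mathcal B$, let $\{\xi_j\}_{j\in\Z}$ be independent standard normal variables, and suppose that $c(1+|j|)^{-N}\leq\sigma_j\leq C$ for some $N\geq0$. The associated {\em random signal} is
$$f(t)=f_0(t)+\sum_{j\in\Z}\sigma_j\xi_j\sinc(t-j).$$
\end{definition}

Constant $\sigma_j$ describe a signal in stationary bandlimited noise of arbitrarily small power. The choice $\sigma_j=\sigma(1+|j|)^{-2}$ gives a bounded perturbation.
The series converges almost surely in $L^2((1+|t|)^{-2}dt)$, so $f$ is analytic with spectrum in $[-\pi,\pi]$.
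Each derivative of $f$ has bounded second moment. Hence, by the Sobolev inequality on unit intervals, there is almost surely $B_0<\infty$ with
\begin{equation}\label{growth}
|f^{(i)}(t)|\leq B_0(1+|t|),\qquad t\in\R,\quad 0\leq i\leq 3.
\end{equation}

Let $\cH$ be the space of real $g\in L^2(\R)$ with spectrum in $[-\pi,\pi]$ and $\|g\|_\cH^2=\sum_j g(j)^2/\sigma_j^2<\infty$. Adding $g$ to $f$ shifts $(\xi_j)$ by a vector of $\ell^2$ norm $\|g\|_\cH$. We use the following standard facts, e.g., \cite[Chapter 2]{Bog}.
\begin{itemize}
\item[(G1)] If $\mathcal L$ is a finite real linear combination of values and derivatives, then $\sd(\mathcal Lf)\geq|\mathcal Lg|/\|g\|_\cH$ for nonzero $g\in\cH$. Any real Gaussian $Z$ satisfies $|\E e(Z)|=\exp(-2\pi^2\sd(Z)^2)$.
\item[(G2)] If $\sum_\nu\|g_\nu\|_\cH^2\leq1$, then on a larger probability space $f=f_1+\sum_\nu\zeta_\nu g_\nu$, where $\zeta$ is a standard Gaussian vector independent of $f_1$.
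\item[(G3)] As $\|g\|_\cH\to0$, the law of $f+g$ tends to that of $f$ in total variation, and $\E|\Psi(f+g)-\Psi(f)|\to0$ for each bounded measurable $\Psi$.
\end{itemize}

\subsection{Exponential sums}
Let $(\phi_n)$ be a real sequence on an integer interval $I$. The Erd\H os--Tur\'an and Koksma inequalities \cite[Chapter 2]{KN} give, for each integer $H\geq1$,
\begin{equation}\label{ET}
\Big|\sum_{n\in I}\psi(\phi_n)\Big|\leq C\,\frac{\#I}{H}+C\sum_{k=1}^H\frac1k\Big|\sum_{n\in I}e(k\phi_n)\Big|.
\end{equation}
If $\Delta\phi$ is monotone with values in $[l+\delta,l+1-\delta]$ for an integer $l$, the Kusmin--Landau inequality \cite{Mor} gives
\begin{equation}\label{KL}
\Big|\sum_{n\in I}e(\phi_n)\Big|\leq C/\delta.
\end{equation}
If $\Delta^2\phi$ has constant sign and $\nu\leq|\Delta^2\phi|\leq D\nu$, then van der Corput's inequality gives
\begin{equation}\label{vdC}
\Big|\sum_{n\in I}e(\phi_n)\Big|\leq C\big(D\sqrt\nu\,\#I+\nu^{-1/2}\big).
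\end{equation}
It follows from \eqref{KL} with $\delta=\sqrt\nu$ after discarding the $n$ with $\|(\Delta\phi)_n\|_\T<\delta$, see \cite[Chapter 2]{GK}.

\section{Sigma-Delta quantization and its error}

Throughout, $f$ is a random signal, $y_n=f(n/\lambda)$, and $Q(x)=\lfloor x+\frac12\rfloor$.

\begin{definition}[Classical $r$th order scheme]
Fix $r\geq1$ and initial states $u_0,\dots,u_{1-r}\in[-\frac12,\frac12)$. For $n\geq1$ set
\begin{align*}
q_n&=Q\Big(y_n+\sum_{j=1}^r(-1)^{j-1}\tbinom rj u_{n-j}\Big),\\
u_n&=y_n-q_n+\sum_{j=1}^r(-1)^{j-1}\tbinom rj u_{n-j}.
\end{align*}
\end{definition}

Let $(\Sigma_n)_{n\in\Z}$ solve $\Delta^r\Sigma=y$ with $\Sigma_n=u_n$ for $1-r\leq n\leq0$. Since the $q_n$ are integers,
\begin{equation}\label{state}
u_n=\psi(\Sigma_n),\qquad y_n-q_n=(\Delta^ru)_n.
\end{equation}
We use \eqref{state} to continue the trajectory to all $n\in\Z$.
If $0\leq f\leq1$, then $q_n$ takes at most $2^r$ values. In particular, $r=1$ is the one-bit scheme with $q_n\in\{0,1\}$. A cascade of $r$ one-bit first order schemes also leads to \eqref{state}, see \cite{CWG}.

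Fix a real Schwartz function $\varphi$ whose Fourier transform has compact support and equals $1$ near $[-\pi,\pi]$.
For $\lambda\geq\lambda_0(\varphi)$ the sampling formula $f(t)=\lambda^{-1}\sum y_n\varphi(t-n/\lambda)$ holds. We reconstruct by
$\widetilde f_\lambda(t)=\lambda^{-1}\sum q_n\varphi(t-n/\lambda)$, and summation by parts gives
\begin{equation}\label{err}
f(t)-\widetilde f_\lambda(t)=\lambda^{-r-1}\sum_{n\in\Z}u_n\,(\lambda^r\nabla^r\varphi)(t-n/\lambda).
\end{equation}
Here $\lambda^r\nabla^r\varphi$ is an average of translates of $\varphi^{(r)}$ by at most $r/\lambda$.

\begin{theorem}\label{rate-thm}
Let $r\geq1$ and let $f$ be a random signal.
\begin{itemize}
\item[(a)] Almost surely, for all $\epsilon,R>0$ there is $C<\infty$ such that for all integers $\lambda\geq\lambda_0$,
$$\sup_{|t|\leq R}|f(t)-\widetilde f_\lambda(t)|\leq C\lambda^{-r-1/2+\epsilon}.$$
\item[(b)] For each $t\in\R$, almost surely, as $\lambda\to\infty$ through the integers,
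$$\limsup\lambda^{r+1/2}|f(t)-\widetilde f_\lambda(t)|>0.$$
If $r\geq2$, the upper limit is infinite.
\end{itemize}
\end{theorem}

Part (a) can be restated without reference to a particular measure. A Borel subset of a Banach space is {\em shy} if some Radon probability measure vanishes on all of its translates \cite{HSY}. This is the usual substitute for Lebesgue measure zero, and no nonempty open set is shy. Taking $\sigma_j=(1+|j|)^{-2}$ and letting $f_0$ vary gives the following.

\begin{corollary}
The set of $f\in\mathcal B$ for which the conclusion of Theorem \ref{rate-thm}(a) fails is shy. In particular, the one-bit first order scheme has error $O(\lambda^{-3/2+\epsilon})$ for almost every $f\in\mathcal B$ with $0<\inf f\leq\sup f<1$.
\end{corollary}

We next describe the error at its natural scale. For a real Schwartz function $w$ let
$$U_\lambda(w)=\lambda^{-1/2}\sum_{n\in\Z}w(n/\lambda)\,u_n.$$
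By \eqref{err},
\begin{equation}\label{err-U}
\lambda^{r+1/2}\big(f(t)-\widetilde f_\lambda(t)\big)=U_\lambda\big(\varphi^{(r)}(t-\cdot)\big)+O(\lambda^{-1/2}).
\end{equation}
If $r\geq2$, let $U(w)$ be a centered Gaussian variable of variance $\frac1{12}\int w^2$, independent of $f$. If $r=1$, let
\begin{equation}\label{series}
\begin{gathered}
U(w)=\sum_{s:\,f(s)\in\mathbb Q}\frac{\sgn f'(s)\;w(s)}{b(s)^{3/2}|f'(s)|^{1/2}}\;\Xi(\theta_s),\\
\Xi(\theta)=-\sum_{j\geq1}\frac{\sin(2\pi j\theta+\pi/4)}{\pi j^{3/2}}.
\end{gathered}
\end{equation}
Here $b(s)$ is the reduced denominator of $f(s)$ and, given $f$, the $\theta_s$ are independent and uniform on $[0,1]$. We will see that $f'(s)\neq0$ in every term and that the series converges in $L^2$.

\begin{theorem}\label{law-thm}
Let $f$ be a random signal, let $w$ be a real Schwartz function, and let $\lambda\to\infty$ through the reals.
\begin{itemize}
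\item[(a)] $\E\,U_\lambda(w)^2\to\int w(s)^2\kappa(s)\,ds$, where $\kappa=\frac1{12}$ if $r\geq2$, and
$$\kappa(s)=\frac1{2\pi^2}\sum_{k\geq1}\frac1{k^3}\sum_{l\in\Z}p_s(l/k)\quad\hbox{if } r=1.$$
Here $p_s$ is the probability density of $f(s)$.
\item[(b)] For every bounded measurable $\Psi$ and every $\beta\in\R$,
$$\E\big[\Psi(f)e^{i\beta U_\lambda(w)}\big]\to\E\big[\Psi(f)e^{i\beta U(w)}\big].$$
\end{itemize}
\end{theorem}

Thus for $r\geq2$ one has $\E|f(t)-\widetilde f_\lambda(t)|^2\sim\frac1{12}\|\varphi^{(r)}\|_2^2\,\lambda^{-2r-1}$. By linearity in $w$, the finite-dimensional distributions of the rescaled error converge to those of white noise filtered by $\varphi^{(r)}/\sqrt{12}$. The factor $\Psi$ allows conditioning on any event of positive probability, such as $0<f<1$.

Theorem \ref{rate-thm}(a) is proved in Section \ref{upper-sec}, and Theorem \ref{law-thm}(a) in Section \ref{second-sec}. Both parts (b) are proved in Section \ref{law-sec}.

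\section{Background lemmas}

The first lemma supplies perturbations with a prescribed effect on $\Sigma$.
Fix a positive Schwartz function $\chi$ with spectrum in $[-\pi,\pi]$. For example, take $\chi=|\phi|^2*e^{-t^2}$, where $\phi\neq0$ is Schwartz with spectrum in $[-\pi/2,\pi/2]$. Let $\omega_p(t)=\prod_{i=0}^{p-1}(t+i/\lambda)$, with $\omega_0=1$.

\begin{lemma}\label{test-lem}
Let $0\leq p\leq r$ and $t_0\in\R$, and let $P$ be a real polynomial of degree at most $d$ whose coefficients are bounded by $\|P\|$. Put
$$G(t)=\omega_p(t)P(t-t_0)\chi(t-t_0),\qquad g=\lambda^p\nabla^pG.$$
Then $\|g\|_\cH\leq C_d\|P\|(1+|t_0|)^{N+p}$. If $p=r$, replacing $f$ by $f+g$ adds $\lambda^rG(n/\lambda)$ to $\Sigma_n$. If $p=r-1$, it adds $\lambda^{r-1}G(n/\lambda)$ to $\Sigma_n-\Sigma_{n-1}$.
\end{lemma}

\begin{proof}
The function $g$ is an average of translates of $G^{(p)}$. So it has spectrum in $[-\pi,\pi]$, and $|g(t)|\leq C_d\|P\|(1+|t_0|)^p(1+|t-t_0|)^{-N-1}$. This gives the norm bound. The sequence $\lambda^pG(n/\lambda)$ has $p$th difference $g(n/\lambda)$ and vanishes for $1-p\leq n\leq0$, which gives the other two claims.
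\end{proof}

The second lemma is needed only for $r=1$. It says that critical points are nondegenerate and that critical values stay away from rationals.

\begin{lemma}\label{dio-lem}
Almost surely there is $c_0>0$ such that for all $t\in\R$ and $k\geq1$,
\begin{align*}
|f'(t)|+|f''(t)|&\geq c_0(1+|t|)^{-4N-6},\\
\|kf(t)\|_\T+kf'(t)^2&\geq c_0(1+|t|)^{-4N-6}\,k^{-1}\log^{-2}(2k).
\end{align*}
\end{lemma}

\begin{proof}
Apply (G1) and Lemma \ref{test-lem} with $p=0$, $d=2$ and $t_0=t$. This shows that each of $f(t),f'(t),f''(t)$, conditioned on the other two, has standard deviation at least $c(1+|t|)^{-N}$.
Restrict to the event that \eqref{growth} holds with a given $B_0$. On $[j,j+1]$, let $D=C(1+|j|)^{N+1}\geq1$ bound both the derivatives of $f$ and the reciprocals of these standard deviations.
A Gaussian $Z$ with $\sd(Z)\geq1/D$ satisfies $\PP(|Z|\leq\delta)\leq CD\delta$ and $\PP(\|kZ\|_\T\leq\delta)\leq CD\delta$.

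Let $\delta\leq1$. If $|f'|+|f''|\leq\delta$ somewhere in $[j,j+1]$, then $|f'|,|f''|\leq2D\delta$ at a point of a fixed $\delta$-net. This has probability at most $C\delta^{-1}(D^2\delta)^2=CD^4\delta$.

If $\|kf\|_\T+kf'^2\leq\delta$ somewhere in $[j,j+1]$, put $s=\sqrt{\delta/k}$. Then $|f'|\leq2Ds$ and $\|kf\|_\T\leq3D\delta$ at a point of a fixed $s$-net. This has probability at most $Cs^{-1}(D^2s)(D^2\delta)=CD^4\delta$.

With $\delta$ equal to the claimed lower bounds, these probabilities sum over $j$ and $k$ to $O(c_0)$. Let $c_0\to0$ and then $B_0\to\infty$.
\end{proof}

The last lemma is the multilinear orthogonality estimate. Let $I_1,\dots,I_J$ be disjoint integer intervals, $J\geq2$. Divide each into consecutive {\em runs} $\tau$ of $L$ integers, the last run being possibly shorter. Let $Z_n$ be jointly Gaussian, not necessarily centered. Write $S(E)=\sum_{n\in E}e(Z_n)$, and $Z_\bn=\sum_jZ_{n_j}$ for $\bn\in I_1\times\dots\times I_J$.

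\begin{lemma}\label{multi-lem}
Let $R\geq1$ and $0<a,b\leq1$. Suppose that
\begin{itemize}
\item[(i)] $\sd(Z_n-Z_{n'})\leq R$ whenever $n,n'$ lie in the same run;
\item[(ii)] $\sd(Z_\bn-Z_{\bn'})\geq b\,\|\bn-\bn'\|_1/L$ for all $\bn,\bn'$;
\item[(iii)] $\sd(Z_\bn-Z_{\bn'})\geq a\,\|\bn-\bn'\|_1/L$ whenever $n_J=n_J'$.
\end{itemize}
Then
$$\E\prod_{j=1}^J|S(I_j)|^2\leq \frac{C_JR^J}{a^{J-1}b}\;\E\prod_{j=1}^J\sum_{\tau\subset I_j}|S(\tau)|^2+e^{-R^2}\prod_{j=1}^J(\#I_j)^2.$$
\end{lemma}

\begin{proof}
Call a product of runs $\mathbf t=\tau_1\times\dots\times\tau_J$ a box, and let $S_{\mathbf t}=\prod_jS(\tau_j)$. The left side is $\sum_{\mathbf t,\mathbf t'}\E S_{\mathbf t}\overline{S_{\mathbf t'}}$.
Call two boxes neighbors if they contain points with $\sd(Z_\bn-Z_{\bn'})\leq R$. By (G1), the pairs that are not neighbors contribute at most the last term.

Represent each box by its smallest corner. These corners lie on a grid of spacing $L$. By (i), the corners of neighbors satisfy $\sd(Z_\bn-Z_{\bn'})\leq(2J+1)R$.
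Fix a box. By (ii), the last coordinate of the corner of a neighbor takes at most $C_JR/b$ values. By (iii) and the triangle inequality, at most $C_J(R/a)^{J-1}$ neighbors share a given last coordinate.
Now apply $2|S_{\mathbf t}S_{\mathbf t'}|\leq|S_{\mathbf t}|^2+|S_{\mathbf t'}|^2$ to each pair of neighbors.
\end{proof}

\section{Proof of Theorem \ref{rate-thm}(a)}\label{upper-sec}

Fix $0<\epsilon<1/10$ and set
$$J_*=\lceil1/\epsilon\rceil,\qquad M=2J_*+5,\qquad A=4N+7,\qquad \Lambda=\lambda^{1/2+\epsilon}.$$
Fix an integer $K\geq M^{1/\epsilon}$, and let $T=\lambda^\eta$ with $\eta>0$.
We write $X\lessapprox Y$ if $X\leq CT^{C'}Y$, where $C'$ depends only on $\epsilon,r,N$. The constant $C$ may also depend on $\eta$, so that $\log\lambda\lessapprox1$. We take $\eta$ so small that each of the finitely many powers $T^{C'}$ below is at most $\lambda^{\epsilon/4}$.
For $1\leq k\leq\sqrt\lambda$ let $S_k(I)=\sum_{n\in I}e(k\Sigma_n)$.

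If $r\geq2$, let $\Omega_\lambda$ be the whole probability space. If $r=1$, let $\Omega_\lambda$ be the event that for all $|t|\leq2T$ and $k\leq\sqrt\lambda$,
\begin{equation}\label{good}
\begin{gathered}
|f'|,|f''|,|f'''|\leq T^2,\qquad|f'|+|f''|\geq T^{-A},\\
\|kf\|_\T+kf'^2\geq T^{-A}/k.
\end{gathered}
\end{equation}
By \eqref{growth} and Lemma \ref{dio-lem}, almost surely $\Omega_\lambda$ holds for all large $\lambda$.\\

\noindent{\em Step 1.} We first reduce the problem to broad sums.
A {\em block} is a set $I=\Z\cap[aK^i,(a+1)K^i)$ with $a\in\Z$ and $i\geq0$. For $i\geq1$ it is the union of $K$ {\em children}. Write
$$\ell=\#I,\quad h=\ell/\lambda,\quad I^*=\lambda^{-1}[aK^i,(a+1)K^i],\quad\rho=\min\{1,h+{\rm dist}(I^*,0)\}.$$
Call $I$ {\em admissible} if $\sqrt\lambda\leq\ell\leq\lambda T^{-A-3}$ and $I^*\subset[-2T,2T]$.

Let $B_k(I)$ be the $M$th largest of the numbers $|S_k(I')|$, where $I'$ runs over the children of $I$. Then
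\begin{equation}\label{BN}
|S_k(I)|\leq M\max_{I'}|S_k(I')|+KB_k(I).
\end{equation}
Define
$$\mathcal E_k=\sum_{I\ {\rm admissible}}B_k(I)\,1_{\{B_k(I)>\Lambda\}},\qquad\mathcal E=\sum_{k\leq\sqrt\lambda}\frac{\mathcal E_k}k.$$
Iterate \eqref{BN} until the blocks have fewer than $\sqrt\lambda$ points. Since $M^{\log_K\lambda}\leq\lambda^\epsilon$, every admissible block satisfies $|S_k(I)|\leq C\lambda^\epsilon(\Lambda+\mathcal E_k)$. Shorter blocks satisfy this trivially.

An integer interval $I\subset[-\lambda T,\lambda T]$ with at most $\lambda$ points is a disjoint union of $\lessapprox1$ blocks of these two kinds. So \eqref{ET} with $H=\lfloor\sqrt\lambda\rfloor$ gives, for all such intervals,
\begin{equation}\label{partial}
\Big|\sum_{n\in I}u_n\Big|\lessapprox\lambda^\epsilon(\Lambda+\mathcal E).
\end{equation}
In Steps 2--5 we prove that for each admissible $I$ and each $k\leq\sqrt\lambda$,
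\begin{equation}\label{key}
\E\big[1_{\Omega_\lambda}B_k(I)\,1_{\{B_k(I)>\Lambda\}}\big]\lessapprox\Lambda\,\lambda^{-1-2\epsilon}\,h/\rho.
\end{equation}

\noindent{\em Step 2.} Fix $I$ and $k$. Put $V=\lambda\rho\geq\sqrt\lambda$, and let $J$ be the largest integer in $[2,J_*]$ with $Vh^{J-2}\geq1$.
A {\em spread family} consists of $J$ pairwise non-adjacent children $I_1,\dots,I_J$ of $I$, none of which is the first or last child.
Any $M-3$ children contain a spread family: discard the first and last child, and keep the larger parity class of the rest.

We will construct a collection of $\lessapprox1$ pairs, each consisting of a spread family and an event $F$, with two properties.
First, on $\Omega_\lambda\cap\{B_k(I)>\Lambda\}$ there is a pair for which $F$ holds and $|S_k(I_j)|\geq B_k(I)$ for all $j$.
Second, every pair satisfies
\begin{equation}\label{multi}
\E\Big[1_F\prod_{j=1}^J|S_k(I_j)|^2\Big]\lessapprox\ell^J\max\Big\{1,\frac1{Vh^{J-1}}\Big\}=\lambda^J\max\Big\{h^J,\frac hV\Big\}.
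\end{equation}
This implies \eqref{key}. Indeed, $B\,1_{\{B>\Lambda\}}\leq\Lambda\lambda^{-J-2J\epsilon}B^{2J}$. If $J<J_*$, the right side of \eqref{multi} equals $\lambda^{J-1}h/\rho$. If $J=J_*$, it is at most $\lambda^Jh$, and $2J\epsilon\geq2$.

We need one auxiliary construction. Let $t_0$ be the left endpoint of $I^*$. Given signs $s_j$ on $m$ members of a spread family, place a zero at the midpoint of a skipped child wherever the sign changes. This gives a polynomial $P(x)=\sum_{\nu\leq d}P_\nu x^\nu$ of degree $d\leq m-1$ with
\begin{equation}\label{sign}
s_jP(t-t_0)\geq(h/2K)^d\ \hbox{ on } I_j^*,\qquad|P_\nu|\leq2^dh^{d-\nu}.
\end{equation}
For two points $\bn,\bn'$ of $I_1\times\dots\times I_J$ we use $s_j=\sgn(n_j-n_j')$ on the members where $n_j\neq n_j'$. Thus $d\leq J-1$ always, and $d\leq J-2$ if $n_J=n_J'$.\\

\noindent{\em Step 3.} Suppose that $r\geq2$. Use all spread families, and let $F$ be the whole space. We apply Lemma \ref{multi-lem} with $Z_n=k\Sigma_n$, $L=1$ and $R=T$.

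The intervals $I_j^*$ lie on one side of $0$, at distance at least $\rho/2K$ from it. Since $\lambda\rho\geq\sqrt\lambda$, the polynomial $\omega_{r-1}$ has constant sign on their union, and its modulus there is at least $c\rho^{r-1}$.
Use Lemma \ref{test-lem} with $p=r-1$ and the polynomial \eqref{sign}. Write $Z_\bn-Z_{\bn'}$ as a signed sum of $\|\bn-\bn'\|_1$ increments $k(\Sigma_n-\Sigma_{n-1})$. The perturbation moves all these terms in the same direction, so (G1) gives
$$\sd(Z_\bn-Z_{\bn'})\gtrapprox k(\lambda\rho)^{r-1}h^d\,\|\bn-\bn'\|_1\geq Vh^d\,\|\bn-\bn'\|_1.$$
Hence Lemma \ref{multi-lem} applies with $a\gtrapprox1$ and $b\gtrapprox\min\{1,Vh^{J-1}\}$. The runs are single points, so $\sum_\tau|S(\tau)|^2\leq\ell$, and \eqref{multi} follows.\\

\noindent{\em Step 4.} Suppose that $r=1$. The phase $k\Sigma_n$ now has increments $kf(n/\lambda)$, which vary slowly, so we need longer runs. We first locate the children on which this is possible.

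Work on $\Omega_\lambda$, and let $\mu\leq2T^2$ be the power of two with $\mu/2<\max_{I^*}|f'|\leq\mu$. Call a child $I'$ {\em $\mu$-regular} if
\begin{equation}\label{reg}
\mu T^{-A-3}\leq|f'|\leq\mu\quad\hbox{on } I'^*.
\end{equation}
All but three children are $\mu$-regular. To see this, note that $hT^2\leq T^{-A-1}$. By \eqref{good}, either $|f'|\geq T^{-A}/4$ throughout $I^*$, or $|f''|\geq T^{-A}/4$ throughout $I^*$. In the first case \eqref{reg} holds on every child. In the second, let $t_*$ minimize $|f'|$ on $I^*$. Then
$$|f'(t)|\geq|f'(t_*)|+T^{-A}|t-t_*|/4,\qquad\mu/2\leq|f'(t_*)|+T^2h,$$
so \eqref{reg} holds on every child at distance at least $h/K$ from $t_*$.

Put $L=\lceil\lambda/(k\mu)\rceil$, and note that $\lambda/(k\mu)\geq1$. By \eqref{vdC}, every interval $\tau$ of at most $L$ integers in a $\mu$-regular child satisfies
\begin{equation}\label{run}
|S_k(\tau)|^2\lessapprox L.
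\end{equation}
This remains true if both bounds in \eqref{reg} are weakened by a factor of $4$.

We claim that $L\leq\ell$ if some $\mu$-regular child has $|S_k(I')|>\Lambda$.
If $k\mu\leq\lambda^{-\epsilon}$, then $kf'^2\leq\lambda^{-2\epsilon}/k$ on $I'^*$, and \eqref{good} gives $\|kf\|_\T\geq T^{-A}/2k$ there. Then \eqref{KL} gives $|S_k(I')|\lessapprox k\leq\sqrt\lambda$, a contradiction.
Hence $k\mu>\lambda^{-\epsilon}$ and $L\leq2\lambda^{1+\epsilon}$. If $L>\ell$, then \eqref{run} gives $|S_k(I')|\lessapprox\lambda^{1/2+\epsilon/2}$, again a contradiction. This proves the claim.

The condition $L\leq\ell$ forces $\mu\geq\lambda^{-1/2}$, so it leaves $O(\log\lambda)$ values of $\mu\leq2T^2$. For each such $\mu$ and each spread family, let $F$ be the event that all members of the family satisfy \eqref{reg}. These pairs have the first property required in Step 2.\\

\noindent{\em Step 5.} We prove \eqref{multi} for these pairs. The idea is to use only a part of the randomness which is too small to disturb \eqref{reg}.
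Let $\gamma=1/(kL)$, and for $0\leq\nu<J$ set
$$g_\nu(t)=\alpha_\nu(t-t_0)^\nu\chi(t-t_0),\qquad\alpha_\nu=T^{-N-1}\min\{1,\gamma h^{-\nu}\}.$$
By Lemma \ref{test-lem}, $\sum_\nu\|g_\nu\|_\cH^2\leq1$. So we may write $f=f_1+\sum_\nu\zeta_\nu g_\nu$ as in (G2). On $I^*$ we have
$$|g_\nu|\leq\gamma,\qquad|g_\nu'|\leq\gamma/h\leq\mu/\ell\leq\mu\lambda^{-1/2}.$$

The event $\|\zeta\|>\lambda^{1/4}$ has probability at most $Ce^{-\sqrt\lambda/4}$, which is negligible because $|S_k(I_j)|\leq\lambda$. Off this event, $|f'-f_1'|\leq\mu T^{-A-3}/4$ on $I^*$.
We may therefore replace $F$ by the event $F_1$ that $f_1$ satisfies \eqref{reg}, weakened by a factor of $2$, on each $I_j^*$.
On $F_1$, and off the negligible event, \eqref{run} and $L\leq\ell$ give
\begin{equation}\label{square}
\sum_{\tau\subset I_j}|S_k(\tau)|^2\lessapprox\ell,
\end{equation}
where the sum is over runs of length $L$.

Condition on $f_1$, and apply Lemma \ref{multi-lem} to $Z_n=k\Sigma_n$ with $R=T$. Hypothesis (i) holds because $\sd(Z_n-Z_{n'})\leq\sqrt J\,kL\gamma=\sqrt J$ within a run.
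For (ii) and (iii), take $P$ from \eqref{sign}. Then $P(t-t_0)\chi(t-t_0)=\sum_\nu(P_\nu/\alpha_\nu)g_\nu(t)$, and $|P_\nu/\alpha_\nu|\lessapprox\max\{1,h^d/\gamma\}$. Moving $\zeta$ in this direction shows that
$$\sd(Z_\bn-Z_{\bn'})\gtrapprox k\min\{h^d,\gamma\}\,\|\bn-\bn'\|_1=\min\{kLh^d,1\}\,\frac{\|\bn-\bn'\|_1}L.$$
Since $kL\geq\lambda/\mu\gtrapprox V$, we again get $a\gtrapprox1$ and $b\gtrapprox\min\{1,Vh^{J-1}\}$. Together with \eqref{square}, this proves \eqref{multi}, and hence \eqref{key}.\\

\noindent{\em Step 6.} There are $O(\log\lambda)$ admissible lengths, and for each of them $\sum_Ih/\rho\leq C(T+\log\lambda)$. Summing \eqref{key} gives $\E[1_{\Omega_\lambda}\mathcal E]\lessapprox\Lambda\lambda^{-1-2\epsilon}$. By Markov's inequality,
\begin{equation}\label{prob}
\PP\big(\Omega_\lambda\cap\{\mathcal E>\Lambda\}\big)\leq\lambda^{-1-\epsilon}
\end{equation}
for large $\lambda$. By the Borel--Cantelli lemma, almost surely the sums in \eqref{partial} are at most $\lambda^{1/2+3\epsilon}$ for all large integers $\lambda$.

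Let $|t|\leq R$. In \eqref{err}, the terms with $|n|>\lambda T$ sum to $O(1)$ by the rapid decay of $\varphi$. Split the other terms into intervals of $\lambda$ points and sum by parts on each. The suprema and variations of the kernel on these intervals have a bounded sum. Hence $|f(t)-\widetilde f_\lambda(t)|\leq C\lambda^{-r-1/2+3\epsilon}$. Letting $\epsilon$ run through a sequence tending to $0$ completes the proof.
\qed\\

The estimate \eqref{prob} holds for real $\lambda$. So the integers may be replaced by any fixed sequence with $\lambda_j\geq cj$. By Fubini's theorem, almost surely the bound also holds, for each $\epsilon$, for all real $\lambda\geq\lambda_0$ outside a set of finite Lebesgue measure.

\section{Second moments}\label{second-sec}

From now on $T=\lambda^{1/(8N+16r+16)}$ and $\cN=\{n:\lambda^{3/4}\leq|n|\leq\lambda T\}$.

\begin{lemma}\label{L2-lem}
For $n\in\cN$ let $\psi_n=\sum_{k\neq0}c_{k,n}e(k\,\cdot)$ be deterministic functions with $|c_{k,n}|\leq C/|k|$. Let $D=0$ if $r\geq2$, and $D=\sqrt\lambda$ if $r=1$. Then, uniformly in the $\psi_n$,
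\begin{align*}
\E\Big|\sum_{n\in\cN}\psi_n(\Sigma_n)\Big|^2&=\sum_{k\neq0}\ \sum_{|n-n'|\leq D}c_{k,n}\overline{c_{k,n'}}\;\E e\big(k(\Sigma_n-\Sigma_{n'})\big)+o(1)\\
&\leq C\sum_{n\in\cN}(1+|n/\lambda|)^N\|\psi_n\|_{L^2[0,1]}^2+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Let $n,n'\in\cN$, $t=n/\lambda$, $t'=n'/\lambda$ and $\varsigma=\sd(k\Sigma_n-k'\Sigma_{n'})$. We use (G1) and Lemma \ref{test-lem} with $p=r$, noting that $|\omega_r(t)|,|\omega_r(t')|\geq c\lambda^{-r/4}$.
The choice $t_0=t'$ and $P(x)=x-(t-t')$ gives $G(t)=0$, and so
\begin{equation}\label{two1}
\varsigma\geq cT^{-N-r-1}\lambda^{3r/4}|k'|\,|t-t'|\geq\lambda^{3r/4-9/8}|k'|\,|n-n'|.
\end{equation}
The choice $t_0=t$ and $P=1$ gives $|G(t)-G(t')|\leq CT^r|t-t'|$. Hence, by \eqref{two1},
$$c\lambda^{3r/4}|k-k'|\leq CT^{N+r}\varsigma+CT^r\lambda^r|k'|\,|t-t'|\leq CT^{N+2r+1}\lambda^{r/4}\varsigma.$$
Thus $\varsigma\geq\lambda^{1/4}|k-k'|$.

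In particular, each $\Sigma_n$ has a bounded density modulo $1$, so the Fourier series may be inserted termwise. The terms with $k\neq k'$ total $o(1)$. If $k=k'$ and $|n-n'|>D$, then $\varsigma\geq\lambda^{1/8}$ by \eqref{two1}, and these terms also total $o(1)$. This proves the identity.

The inequality is immediate for $r\geq2$. For $r=1$ and $|n-n'|\leq D$, Lemma \ref{test-lem} with $p=0$ and $P=1$ gives
\begin{equation}\label{near}
\big|\E e\big(k(\Sigma_n-\Sigma_{n'})\big)\big|\leq\exp\big(-c(n-n')^2(1+|t|)^{-2N}\big).
\end{equation}
This sums over $n'$ to at most $C(1+|t|)^N$, and the inequality follows from $2|c_{k,n}c_{k,n'}|\leq|c_{k,n}|^2+|c_{k,n'}|^2$.
\end{proof}

\begin{lemma}\label{edge-lem}
The terms of $U_\lambda(w)$ with $n\notin\cN$ have a sum that tends to $0$ in $L^2$.
\end{lemma}

\begin{proof}
The terms with $|n|>\lambda T$ are negligible by the decay of $w$.
Let $|n|,|n'|<\lambda^{3/4}$, with both indices nonnegative or both at most $-r$. Lemma \ref{test-lem} with $p=r-1$, $t_0=0$ and $P=1$ gives $\sd(\Sigma_n-\Sigma_{n'})\geq c|n-n'|$.
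So every interval $I\subset(-\lambda^{3/4},\lambda^{3/4})$ has $\E|S_k(I)|^2\leq C\lambda^{3/4}$ for all $k\geq1$. By \eqref{ET} with $H=\lfloor\lambda\rfloor$, the sum $\sum_{n\in I}u_n$ has $L^2$ norm $O(\lambda^{3/8}\log\lambda)$. Summation by parts finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law-thm}(a)]
Apply the two lemmas with $\psi_n=w(n/\lambda)\psi$. For $r\geq2$ the result follows from $\sum|c_k|^2=\frac1{12}$.
For $r=1$, if $n/\lambda\to s$ and $j=n-n'$ is fixed, then $\Sigma_n-\Sigma_{n'}\to jf(s)$. By \eqref{near} and dominated convergence, the limit is
$$\int w(s)^2\sum_{k\neq0}\frac1{4\pi^2k^2}\sum_{j\in\Z}\E e\big(kjf(s)\big)\,ds.$$
By Poisson summation, the inner sum equals $|k|^{-1}\sum_lp_s(l/k)$.
\end{proof}

\section{Proof of Theorems \ref{law-thm}(b) and \ref{rate-thm}(b)}\label{law-sec}

For a real function $\vartheta$ define
$$U_\lambda(w;\vartheta)=\lambda^{-1/2}\sum_{n\in\cN}w(n/\lambda)\,\psi\big(\Sigma_n+\vartheta(n/\lambda)\big).$$
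By Lemma \ref{edge-lem}, we may replace $U_\lambda(w)$ by $U_\lambda(w;0)$.\\

\noindent{\em Step 1.} We show that slowly varying phase shifts do not affect the limit. If $\vartheta$ is a compactly supported step function vanishing near $0$, then
\begin{equation}\label{gauge}
\E\big[\Psi(f)e^{i\beta U_\lambda(w;\vartheta)}\big]-\E\big[\Psi(f)e^{i\beta U_\lambda(w;0)}\big]\to0.
\end{equation}
Fix a polynomial $P$, and let $G=\omega_rP\chi$ and $g=\nabla^rG$. By Lemma \ref{test-lem}, $\|g\|_\cH=O(\lambda^{-r})$, and replacing $f$ by $f+g$ turns $U_\lambda(w;0)$ into $U_\lambda(w;G)$. So (G3) gives \eqref{gauge} with $G$ in place of $\vartheta$.

Since $\|\psi(\cdot+x)-\psi(\cdot+x')\|_2^2\leq\min\{1,|x-x'|\}$, Lemma \ref{L2-lem} bounds the upper limit of $\E|U_\lambda(w;G)-U_\lambda(w;\vartheta)|^2$ by
$$C\int w(s)^2(1+|s|)^N\min\big\{1,|s^rP(s)\chi(s)-\vartheta(s)|\big\}\,ds.$$
This is as small as we like if $P$ approximates $\vartheta(s)/(s^r\chi(s))$ in $L^1$ on a long interval. This proves \eqref{gauge}.\\

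\noindent{\em Step 2.} Next, we pass to a sum of conditionally independent terms.
Fix large $H,R$ and small $\delta$. Partition $\mathcal K=\{1/R\leq|s|\leq R\}$ into finitely many intervals $I_j$ of length at most $\delta$. Let $\theta_j$ be independent and uniform on $[0,1]$, and independent of $f$. Define
\begin{gather*}
Z_{k,j}=\lambda^{-1/2}\sum_{n/\lambda\in I_j}w(n/\lambda)e(k\Sigma_n),\\
Y_j=\sum_{0<|k|\leq H}c_ke(k\theta_j)Z_{k,j},\qquad Y=\sum_jY_j.
\end{gather*}
Average \eqref{gauge} over $\vartheta=\sum_j\theta_j1_{I_j}$. Then use Lemma \ref{L2-lem} to discard the harmonics $|k|>H$ and the times outside $\mathcal K$. This shows that
\begin{equation}\label{reduce}
\limsup_{\lambda\to\infty}\Big|\E\big[\Psi(f)e^{i\beta U_\lambda(w)}\big]-\E\big[\Psi(f)e^{i\beta Y}\big]\Big|
\end{equation}
tends to $0$ as $H,R\to\infty$, uniformly in $\delta$. Given $f$, the $Y_j$ are independent and centered, with variances $v_j=\sum_{0<|k|\leq H}|c_k|^2|Z_{k,j}|^2$.\\

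\noindent{\em Step 3.} Suppose that $r\geq2$. Let $n_1,\dots,n_4\in\lambda\mathcal K$ and $\varsigma=\sd(\Sigma_{n_1}-\Sigma_{n_2}+\Sigma_{n_3}-\Sigma_{n_4})$.
For $m\in\{1,2\}$, let $P$ interpolate $s^m/(\omega_r(s)\chi(s))$ at the points $n_i/\lambda$. Its coefficients are bounded in terms of $R$, because this function extends from $\mathcal K$ to $[-R,R]$ with bounded derivatives. By Lemma \ref{test-lem},
$$\varsigma\geq c\lambda^{r-m}|n_1^m-n_2^m+n_3^m-n_4^m|.$$
So $\varsigma\geq c\lambda$ unless $n_1+n_3=n_2+n_4$, and in that case $\varsigma\geq c|n_1-n_2|\,|n_1-n_4|$.
It follows that, for fixed $k\neq0$, the quadruples with $\{n_1,n_3\}\neq\{n_2,n_4\}$ contribute only $O(\lambda)$ to a fourth moment of the unnormalized sums. With $m_j=\int_{I_j}w^2$, this and \eqref{two1} give
$$\E|Z_{k,j}|^2\to m_j,\qquad\E|Z_{k,j}|^2|Z_{k,j'}|^2\to(1+1_{\{j=j'\}})\,m_jm_{j'}.$$

Let $\sigma_{H,R}^2=\sum_{0<|k|\leq H}|c_k|^2\int_{\mathcal K}w^2$. Since $m_j\leq C\delta$, we obtain
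$$\limsup_{\lambda\to\infty}\Big(\E\Big|\sum_jv_j-\sigma_{H,R}^2\Big|+\sum_j\E\big(|Y_j|^3+v_j^2\big)\Big)\leq C_H\sqrt\delta.$$
Taylor expansion of each conditional characteristic function gives
$$\Big|\E\big[e^{i\beta Y}\,\big|\,f\big]-e^{-\beta^2\sum_jv_j/2}\Big|\leq C_\beta\sum_j\big(\E\big[|Y_j|^3\,\big|\,f\big]+v_j^2\big).$$
Let $\lambda\to\infty$, then $\delta\to0$, and then $H,R\to\infty$. Since $\sigma_{H,R}^2\to\frac1{12}\int w^2$, this proves Theorem \ref{law-thm}(b) for $r\geq2$.\\

\noindent{\em Step 4.} Suppose that $r=1$. By Lemma \ref{dio-lem}, almost surely $f'(s)\neq0$ whenever $f(s)\in\mathbb Q$. So the set $\mathcal R$ of $s\in\mathcal K$ with $f(s)\in\mathbb Q$ and $b(s)\leq H$ is finite, and almost surely it contains no endpoint of any $I_j$.
Let $E_\delta$ be the event that each $I_j$ contains at most one point of $\mathcal R$. Then $\PP(E_\delta)\to1$ as $\delta\to0$.

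Fix $f\in E_\delta$ and $1\leq k\leq H$. The analytic function $f$ has finitely many intervals of monotonicity in $\mathcal K$. Consider the $n$ that are farther than $D\sqrt\lambda$ from every point $\lambda s$ with $kf(s)\in\Z$. By \eqref{KL} and summation by parts, these contribute $O(1/D)$ to $Z_{k,j}$.

Now let $s\in I_j$ with $f(s)=a/b$ in lowest terms, and let $k=mb$. For $|n-\lambda s|\leq D\sqrt\lambda$,
$$b\Sigma_n-an=\phi+\frac{bf'(s)}{2\lambda}(n-\lambda s)^2+o(1),$$
where $\phi$ does not depend on $n$. The remaining terms of $Z_{k,j}$ are therefore a Riemann sum for a Fresnel integral. Letting $D\to\infty$ gives
$$Z_{k,j}=\frac{w(s)}{\sqrt{mb|f'(s)|}}\;e\Big(m\phi+\frac{\sgn f'(s)}8\Big)+o(1).$$
All other $Z_{k,j}$ tend to $0$. Hence $Y_j\to0$ if $I_j$ misses $\mathcal R$. Otherwise, with $\theta=b\theta_j+\phi+b/2$,
$$Y_j=-\frac{w(s)}{b^{3/2}|f'(s)|^{1/2}}\sum_{m\leq H/b}\frac{\sin\big(2\pi m\theta+\frac\pi4\sgn f'(s)\big)}{\pi m^{3/2}}+o(1).$$
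The variable $\theta$ is uniform modulo $1$, and we may replace it by $-\theta$ when $f'(s)<0$. Thus, given $f\in E_\delta$, the law and the variance of $Y$ converge to those of $U_{H,R}$. Here $U_{H,R}$ denotes the part of \eqref{series} with $s\in\mathcal K$ in which $\Xi$ is truncated after $\lfloor H/b(s)\rfloor$ terms.

By Fatou's lemma and Lemma \ref{L2-lem}, $\E[1_{E_\delta}U_{H,R}^2]$ is bounded uniformly in $\delta,H,R$. The terms of \eqref{series} are orthogonal given $f$, so $U_{H,R}$ converges in $L^2$ as $H,R\to\infty$, and its limit is $U(w)$. Letting $\lambda\to\infty$, then $\delta\to0$, and then $H,R\to\infty$ in \eqref{reduce} proves Theorem \ref{law-thm}(b) for $r=1$.\\

\noindent{\em Step 5.} Finally, we deduce Theorem \ref{rate-thm}(b). Let $w=\varphi^{(r)}(t-\cdot)$, which is analytic and not identically zero. By \eqref{err-U} it suffices to consider $U_\lambda(w)$.

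If $r\geq2$ and the event $E=\{\sup_{\lambda\in\mathbb N}|U_\lambda(w)|\leq C\}$ had positive probability for some $C$, then Theorem \ref{law-thm}(b) with $\Psi=1_E$ would give a nondegenerate Gaussian law supported in $[-C,C]$. This is impossible.

If $r=1$ and $U_\lambda(w)\to0$ on an event $E$ of positive probability, the same theorem gives $U(w)=0$ almost surely on $E$. But the points with $f(s)\in\mathbb Q$ are dense and the zeros of $w$ are isolated. So $U(w)$ has positive variance given $f$, a contradiction.
\qed

\section{Outlook}

For almost every bandlimited signal, classical Sigma-Delta quantization gains exactly the half order predicted by the white noise hypothesis. From the second order on, the error also has the predicted distribution.

Several questions remain. The first is to describe the exceptional signals. For $r=1$, a proof of the rate $\lambda^{-3/2+\epsilon}$ for a prescribed signal meets the same exponential sums as the circle problem. The second is to prove Theorem \ref{rate-thm}(a) for all real $\lambda$ at once. Our method would then need a smaller failure probability than \eqref{prob}, and sharp decoupling estimates may supply it.

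The third question concerns low-bit high order schemes, including the fusion frame algorithms of \cite{GKP}. Their states are not fractional parts of linear functions of the input, so \eqref{state} is unavailable. The mean of the state may then depend on the value of the signal, cf.\ \cite{GT}, and this could contribute a deterministic error of order $\lambda^{-r}$. It would be interesting to know whether the white noise law holds for such schemes once that term is removed.

\end{document}
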